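\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Od}{\mathcal O}
\newcommand{\En}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sharp error bounds for the approximation of conformal mappings by arbitrary circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a conformal map and consider an embedded circle pattern in its domain with radii at most $\eps$. Boundary values taken from $|g'|$ or from $\arg g'$ determine a second pattern with the same combinatorics and intersection angles. We prove that its scale factors, rotation angles and vertices approximate $|g'|$, $\arg g'$ and $g$ on compact subsets with an error of order $\eps^2\log(1/\eps)$. Nothing is assumed about the combinatorics, the intersection angles, the ratios of the radii or the convexity of the kites. For isoradial patterns, again with arbitrary angles, the error is of order $\eps^2$. Both orders are optimal.
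\end{abstract}

\section{Introduction}

Two configurations of circles with the same combinatorics and the same intersection angles can be regarded as a discrete conformal map. For circle packings this idea is due to Thurston. Convergence to smooth conformal maps was proved by Rodin and Sullivan~\cite{RS87} for hexagonal packings and by He and Schramm~\cite{HS96} for general combinatorics. In a \emph{circle pattern} neighboring circles intersect, and their centers and intersection points span a kite. Schramm~\cite{Sch97} proved convergence for orthogonal patterns with the combinatorics of the square grid.

Our starting point is the following result of B\"ucking~\cite{Bu08}. Fill the domain of a conformal map $g$ with an \emph{isoradial} pattern, in which all radii equal $\eps$, and suppose that the intersection angles stay away from $0$ and $\pi$. Scale the boundary circles by $|g'|$, or rotate the boundary edges by $\arg g'$. The pattern determined by these data approximates $g$ and $g'$ with an error of order $1/\sqrt{\log(1/\eps)}$, and its scale factors approximate $|g'|$ with an error of order $\eps$. The same paper obtains the order $\eps$, for all derivatives, on a class of quasicrystallic patterns, and the order $\eps^2$ under an additional central symmetry, as in the square grid. The discrete potential theory used for these refinements was developed for all isoradial graphs with bounded angles by Chelkak and Smirnov~\cite{CS11}. For varying radii, \cite{Bu16} proves subsequential convergence to a Riemann map, without a rate, for pairs of embedded patterns whose kites are convex and have diagonals of comparable length.

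We remove all assumptions on the shape of the pattern and determine the exact order of the error. For \emph{every} embedded circle pattern with radii at most $\eps$, and for both boundary conditions, the error is $\Od(\eps^2\log(1/\eps))$. More precisely, it is
\[
\Od\bigl(\eps^2\log(2+\kappa/\eps)\bigr),
\]
where $\kappa\le1$ is the Lipschitz constant of the radii between neighboring centers. In particular it is $\Od(\eps^2)$ for every isoradial pattern. For the quantity prescribed at the boundary the estimate holds up to the boundary, with a constant that does not depend on the shape of the region covered. A pattern with only two different radii shows that the logarithm is necessary. Derivatives of $g$ of higher order, which are treated in~\cite{Bu08} for quasicrystallic patterns, are not considered here.

The equations of a circle pattern are nonlinear discrete Cauchy--Riemann equations, which $\log g'$ in general satisfies only up to order $\eps$. The main observation is that the leading term of this defect telescopes around the circles. Consequently the error is holomorphic in the weak sense up to a term of order $\eps^2$ on each dyadic scale between $\eps$ and $1$. The logarithm counts these scales. Below the scale $\eps$, where the pattern may be arbitrarily degenerate, we compare it with its images under M\"obius transformations.

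Several tools come from the linear theory of orthodiagonal maps, where convergence without regularity assumptions was proved by Gurel-Gurevich, Jerison and Nachmias~\cite{GJN20}, and polynomial rates by Bou-Rabee and Gwynne~\cite{BG24} and Pechersky~\cite{Pe25}. Our global energy estimate and our length--area argument are nonlinear versions of arguments in~\cite{GJN20}. Smoothing a discrete solution and testing it against the continuous Green's function is the strategy of~\cite{Pe25}, where it is attributed to Chelkak. For linear finite volume schemes, second order estimates in $L^2$ are proved in~\cite{Om11,DN16}; the latter paper also relies on compensations between cells. The order $\eps^2\log(1/\eps)$ is familiar from linear finite elements on quasi-uniform meshes~\cite{Sc76,Ha84}.

Section~\ref{secPatterns} contains the notation and the geometric lemmas. The error estimate is stated and proved in Section~\ref{secConv}, and its optimality is shown in Section~\ref{secOpt}. A decomposition of Green potentials is deferred to Appendix~\ref{secGreen}.

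\section{Circle patterns}\label{secPatterns}

A \emph{kite} is a quadrilateral with vertices $z_-,v_-,z_+,v_+$, in counterclockwise order, which is symmetric about the line through its \emph{white} vertices $z_\pm$. Its angle $\alpha\in(0,\pi)$ at the \emph{black} vertices $v_\pm$ is the exterior intersection angle of the two circles about $z_\pm$ through $v_\pm$. The angle at a white vertex may be $\pi$ or larger.

By an \emph{embedded circle pattern} $\mathscr C$ we mean a strongly regular cell decomposition $\mathscr D$ of the closure of a Jordan domain $\Omega$ into finitely many kites, with a consistent coloring of the vertices. The edges at a white vertex $z$ have a common length $R(z)$, the radius of its circle. The white diagonals form a connected graph $G$ and the black diagonals a connected graph $G^*$. In an \emph{immersed} pattern the kites need only have disjoint interiors around each interior vertex; see~\cite[Definition~2.1]{Bu08}.

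Throughout, $\mathscr C$ is embedded and $R\le\eps\le1$. We write $B_r(x)$ for open disks and $d_\Omega(x)$ for the distance from $x$ to $\partial\Omega$. For a kite put
\[
l=|z_+-z_-|,\qquad l^*=|v_+-v_-|,\qquad n=(z_+-z_-)/l,\qquad R_\pm=R(z_\pm).
\]
Its area is $ll^*/2$ and its diameter is at most $2\eps$. Let $m$ and $o$ be the midpoints of the white and the black diagonal. Then $v_\pm=o\pm il^*n/2$ and $z_\pm=o+s_\pm n$ with real $s_\pm$, and
\begin{equation}\label{eqsigma}
m-o=\frac{\sigma}{2}\,n,\qquad\text{where}\quad
\sigma=s_++s_-=\frac{R_+^2-R_-^2}{l}.
\end{equation}
Let $\kappa\le1$ be the maximum of $|R_+-R_-|/l$ over all kites, so that $|\sigma|\le2\eps\kappa$. Denote by $S_r(x)$ the set of kites whose convex hull meets $B_r(x)$. Comparison of areas gives $\sum_{S_r(x)}ll^*\le18\pi r^2$ for $r\ge\eps$.

On each kite we write $\dd a=a(z_+)-a(z_-)$ and $\dd^*b=b(v_+)-b(v_-)$. A kite has two labellings, and $n$, $\sigma$, $\dd a$, $\dd^*b$ change sign between them. Sums without an index run over all kites, and their terms do not depend on the labelling. Since differences add up to zero around an interior vertex,
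\begin{equation}\label{eqStokes}
\sum\dd a\,\dd^*b=0
\end{equation}
if $a$ vanishes at the white boundary vertices or $b$ vanishes at the black ones.

\subsection{Scale factors and rotation angles}

The angle of a kite at $z_-$ is $2f_\alpha(\log(R_+/R_-))$, where $2f_\alpha'(t)=\sin\alpha/(\cosh t-\cos\alpha)$; see~\cite[Lemma~2.3]{Bu08}. Let
\[
\Phi(t)=2f_\alpha\bigl(\log(R_+/R_-)+t\bigr)-2f_\alpha\bigl(\log(R_+/R_-)\bigr).
\]
This function is strictly increasing, and the other labelling replaces it by $-\Phi(-t)$.

\begin{proposition}[{\cite[Theorem~2.8]{Bu08}}]\label{propCR}
Up to translation, the immersed patterns with the combinatorics and intersection angles of $\mathscr C$ are given by the pairs $u:V(G)\to\R$, $\delta:V(G^*)\to\R$ which satisfy
\begin{equation}\label{eqCR}
\dd^*\delta=\Phi(\dd u)
\end{equation}
on every kite. The vertices $p(\cdot)$ of the new pattern satisfy
\begin{equation}\label{eqp}
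p(v)-p(z)=e^{u(z)+i\delta(v)}(v-z)
\end{equation}
for each edge of $\mathscr D$ with white end $z$ and black end $v$.
\end{proposition}

Thus $e^{u(z)}$ is the scale factor of the circle at $z$, and $\delta(v)$ is the rotation of the edges at $v$. In terms of difference quotients, \eqref{eqCR} is close to linear whatever the shape of the kite.

\begin{lemma}\label{lemphi}
Let $\phi(\tau)=\Phi(l\tau)/l^*$. For $|\tau|\le1/(10\eps)$ we have $\frac12\le\phi'(\tau)\le2$ and $\phi'(\tau)=1-\sigma\tau+\Od(\eps^2\tau^2)$, with an absolute constant.
\end{lemma}
\begin{proof}
From $ll^*=2R_+R_-\sin\alpha$ and $l^2=R_+^2+R_-^2-2R_+R_-\cos\alpha$ we get
\[
\frac1{\phi'(\tau)}=1+\sigma\,\frac{\sinh l\tau}{l}+(R_+^2+R_-^2)\,\frac{\cosh l\tau-1}{l^2}.
\]
Both claims follow since $|l\tau|\le1/5$, $|\sigma|\le2\eps$ and $R_\pm\le\eps$.
\end{proof}

\subsection{Cells}

The \emph{cell} $P_y$ of an interior vertex $y$ is the closed polygon whose corners are the neighbors of $y$ in $\mathscr D$, in cyclic order. It is inscribed in the circle at $y$ if $y$ is white, and star-shaped about $y$ if $y$ is black. In both cases it lies within distance $\eps$ of $y$. The cells of two opposite interior vertices of a kite adjoin the other diagonal from different sides.

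The cells of either color tile the set $\{x\in\Omega:d_\Omega(x)>\eps\}$. Indeed, the indicator function of a kite is almost everywhere the sum of the signed indicator functions of the two triangles spanned by a vertex of the given color and the other diagonal. The triangles at an interior vertex $y$ add up to $P_y$, and those at boundary vertices stay within distance $\eps$ of $\partial\Omega$.

For a function $f$ on the vertices of one color put $\widehat f=\sum_yf(y)\mathbf 1_{P_y}$. We identify gradients of real functions with complex numbers, so that $\nabla=2\bar\partial$. On $\{x\in\Omega:d_\Omega(x)>2\eps\}$, real functions $a$ on $V(G)$ and $b$ on $V(G^*)$ have the distributional gradients
\begin{equation}\label{eqgrad}
\nabla\widehat a=\sum\dd a\;n\;ds|_{[v_-,v_+]},\qquad
\nabla\widehat b=\sum\dd^*b\;in\;ds|_{[z_-,z_+]}.
\end{equation}

Fix a color and a point $x\in\overline\Omega$. Let $\V_t$ be the set of interior vertices of this color whose cell meets $\partial B_t(x)$. Let $\Sigma_f(t)$ be the sum of the differences $|\dd f|$, respectively $|\dd^*f|$, over the kites whose diagonal of the other color meets $\partial B_t(x)$. The set of radii $t$ for which this circle meets a given segment has measure at most the length of the segment. Hence
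\begin{equation}\label{eqlengtharea}
\int_r^{2r}\Sigma_f(t)\,dt\le\sum_Sl^*|\dd f|,\qquad\text{respectively}\qquad
\int_r^{2r}\Sigma_f(t)\,dt\le\sum_Sl\,|\dd^*f|,
\end{equation}
where $S$ consists of the kites whose convex hull meets $B_{2r}(x)\setminus B_r(x)$.

\begin{lemma}\label{lemcircle}
For almost every $t>3\eps$ the following holds.
\begin{enumerate}[(i)]
\item If $d_\Omega(x)>t+3\eps$, any two values of $f$ on $\V_t$ differ by at most $\Sigma_f(t)$.
\item If $d_\Omega(x)<t-3\eps$ and $f$ vanishes at the boundary vertices, then $|f|\le\Sigma_f(t)$ on $\V_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the circle avoids all vertices and is tangent to no diagonal. Start in the cell of some $y\in\V_t$ and follow the circle counterclockwise. On leaving the current cell through a side, pass to the opposite vertex of the corresponding kite, and stop if this is a boundary vertex. This walk uses only kites counted in $\Sigma_f(t)$. In case~(i) the cells tile a neighborhood of the circle, so the walk visits all of $\V_t$. Erasing loops gives the claim.

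In case~(ii) it suffices to show that the walk stops. Otherwise it enters some cell twice at the same point. Realize each step in between by two sides of its kite. This yields a closed curve in $\overline\Omega$ which stays within distance $2\eps$ of a point running one or more times around the circle. The curve therefore winds around every point of $B_{t-2\eps}(x)$. This is impossible, because that disk contains points outside the closed Jordan domain $\overline\Omega$.
\end{proof}

\subsection{A cancellation property of kites}

The offset $\sigma$ is in general of order $\eps$. The next lemma shows that its averages are of order $\eps^2$.

\begin{lemma}\label{lemcancel}
Let $r\ge\eps$, and let $\psi:\C\to\C$ be $L$-Lipschitz, supported in $B_r(x)$, and zero at the boundary vertices. Then, with an absolute constant $C$,
\[
\Bigl|\sum ll^*\sigma\,n^j\,\psi(m)\Bigr|\le C\eps^2r^2L\qquad\text{for }j=-1,1,3.
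\]
\end{lemma}
\begin{proof}
Let $P(\zeta)=\zeta^3/3$ if $j=3$ and $P(\zeta)=\zeta|\zeta|^2$ if $j=1$. Put $T_\pm=P(v_+-z_\pm)-P(v_--z_\pm)$. Explicitly,
\[
T_\pm=il^*\bigl(s_\pm^2-(l^*)^2/12\bigr)n^3\quad(j=3),\qquad T_\pm=il^*R_\pm^2\,n\quad(j=1).
\]
In both cases $T_+-T_-=ill^*\sigma n^j$ and $|T_\pm|\le\eps^2l^*$. Moreover $\sum(\psi(z_+)T_+-\psi(z_-)T_-)=0$, since the coefficient of $\psi(z)$ is a telescoping sum around the interior vertex $z$. Replacing $\psi(z_\pm)$ by $\psi(m)$ changes the term of a kite in $S_r(x)$ by at most $L\eps^2ll^*$ and does not change the other terms. The case $j=-1$ follows by conjugation.
\end{proof}

\section{Convergence with Dirichlet or Neumann boundary conditions}\label{secConv}

\begin{theorem}\label{theoMain}
Let $D\subset\C$ be a bounded domain and let $g$ be holomorphic and locally injective on an open set $W\supset\overline D$. There are $\eps_0,C>0$, depending only on $D$, $W$ and $g$, with the following property.

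Let $\mathscr C$ be any embedded circle pattern with centers in $D$ and radii at most $\eps\le\eps_0$. Let $h+ih^*$ be a branch of $\log g'$ on $\overline\Omega$ and put
\[
\omega=\eps^2\log(2+\kappa/\eps).
\]
\begin{enumerate}
\item[(D)] Up to Euclidean motions there is a unique immersed pattern with the combinatorics and intersection angles of $\mathscr C$ and with $u=h$ at the white boundary vertices. It satisfies $|u-h|\le C\omega$ at all white vertices.
\item[(N)] Up to scaling and translation there is a unique such pattern with $\delta=h^*$ at the black boundary vertices. It satisfies $|\delta-h^*|\le C\omega$ at all black vertices.
\end{enumerate}
Furthermore, let $K$ be a compact connected set whose $\rho$-neighborhood lies in $\Omega$. Let $z_0\in K$ be a white and $v_0\in K$ a black vertex. Normalize by $\delta(v_0)=h^*(v_0)$ in case (D), by $u(z_0)=h(z_0)$ in case (N), and by $p(v_0)=g(v_0)$. If $\eps\le\eps_1$, then in both cases
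\begin{equation}\label{eqMain}
\bigl|u-\log|g'|\bigr|\le C_1\omega,\qquad|\delta-\arg g'|\le C_1\omega,\qquad|p-g|\le C_1\omega
\end{equation}
at the white vertices, the black vertices and all vertices in $K$, respectively. Here $\eps_1,C_1>0$ depend only on $D,W,g,K,\rho$.
\end{theorem}

\begin{remark}
Always $\omega=\Od(\eps^2\log(1/\eps))$. If $\kappa=\Od(\eps)$, and in particular for isoradial patterns, then $\omega=\Od(\eps^2)$. If $p$ is extended affinely to the two symmetric halves of each kite, the resulting map approximates $g$ on compact subsets with error $\Od(\omega)$. The functions $q_n$ and $g_n$ of~\cite[Theorems~3.1 and~3.11]{Bu08} are piecewise constant extensions of $e^{u+i\delta}$ and $p$. For them \eqref{eqMain} gives the order $\eps$, which is the error of the extension itself.
\end{remark}

From now on $\eps$ is sufficiently small. Unless stated otherwise, $C$ and the constants in $\Od(\cdot)$ depend only on $D,W,g$. Where necessary, $h^*$ is continued from a kite to its convex hull. We abbreviate $\mu=\eps\kappa+\eps^2\le2\eps$.

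We first settle existence, using the variational principle of Bobenko and Springborn~\cite{BS04} in the present notation.

\begin{lemma}\label{lemexist}
Problems (D) and (N) have solutions, which are unique as stated.
\end{lemma}
\begin{proof}
Consider the functional $u\mapsto\sum\int_0^{\dd u}(\Phi(t)-\dd^*h^*)\,dt$. Each term is strictly convex in $\dd u$. It tends to $+\infty$ as $|\dd u|\to\infty$, because $\dd^*h^*=\Od(l^*)$ while $|\Phi(\pm l/(10\eps))|\ge l^*/(20\eps)$. So there is a unique critical point with given boundary values, and a unique one modulo constants if all values are free.

The equations at the interior vertices say that $\Phi(\dd u)-\dd^*h^*=\dd^*b$ for some function $b$ on $V(G^*)$, which is \eqref{eqCR} for $\delta=h^*+b$. The equation at a free boundary vertex says that $b$ agrees at its two neighbors along $\partial\Omega$. If all values are free, $b$ is therefore constant on the boundary, and we choose this constant to be zero.
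\end{proof}

We treat both problems together. The errors are $\xi=u-h$ on $V(G)$ and $\xi^*=\delta-h^*$ on $V(G^*)$. Put $f=\xi$ in case (D) and $f=\xi^*$ in case (N), so that $f$ vanishes at the boundary, and let $M=\max|f|$. On each kite define
\[
X=\frac{\dd\xi}{l},\qquad Y=\phi\Bigl(\frac{\dd u}l\Bigr)-\phi\Bigl(\frac{\dd h}l\Bigr),\qquad
\eta=\phi\Bigl(\frac{\dd h}l\Bigr)-\frac{\dd^*h^*}{l^*}.
\]
Then \eqref{eqCR} reads $\dd^*\xi^*=l^*(Y+\eta)$. As $\phi$ is increasing, we can put $Z=\sqrt{XY}\ge0$.

\begin{lemma}\label{lemlocal}
On every kite
\begin{gather}
\eta=\frac\sigma2\bigl(\partial_n^2h-(\partial_nh)^2\bigr)(m)+\Od(\eps^2)=\Od(\mu),\label{eqeta}\\
|X|+|Y|\le C(Z+\eps Z^2),\qquad|X-Y|\le C\eps(Z+Z^2).\label{eqXY}
\end{gather}
\end{lemma}
\begin{proof}
By the midpoint rule and the Cauchy--Riemann equations, $\dd h/l=\partial_nh(m)+\Od(\eps^2)$ and $\dd^*h^*/l^*=\partial_nh(o)+\Od(\eps^2)$. Lemma~\ref{lemphi} gives $\phi(\tau)=\tau-\sigma\tau^2/2+\Od(\eps^2)$ for bounded $\tau$. With \eqref{eqsigma} this proves \eqref{eqeta}.

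We may assume $|\dd h|/l\le1/(20\eps)$. If $|X|\le1/(20\eps)$, Lemma~\ref{lemphi} shows that $|X|$, $|Y|$ and $Z$ are comparable and that $|X-Y|\le C\eps|X|(1+|X|)$. Otherwise $|Y|\ge1/(40\eps)$ by monotonicity, and so $|X|+|Y|\le60\eps Z^2$. In both cases \eqref{eqXY} follows.
\end{proof}

For a set $S$ of kites let $\En(S)=\sum_Sll^*Z^2$, and let $\En$ be the sum over all kites.

\begin{lemma}\label{lemenergy}
We have $\En\le C\sum ll^*\eta^2\le C\mu^2$. For $x\in\C$, $r\ge\eps$ and $S\subset S_r(x)$,
\begin{gather}
\En(S_r(x))^{1/2}\le C(M+\mu r),\label{eqCacc}\\
\sum_Sll^*(Z+Z^2)\le Cr\,\En(S)^{1/2},\qquad
\sum_S\bigl(l^*|\dd\xi|+l|\dd^*\xi^*|\bigr)\le Cr\bigl(\En(S)^{1/2}+\mu r\bigr).\label{eqL1}
\end{gather}
\end{lemma}
\begin{proof}
Applying \eqref{eqStokes} to $\xi$ and $\xi^*$ gives $\En=-\sum ll^*X\eta\le C\sum ll^*|\eta|(Z+\eps Z^2)$. The quadratic term is at most $C\eps\mu\En$ and can be absorbed. The Cauchy--Schwarz inequality then gives the first claim. In particular $\En(S)\le C\eps\,\En(S)^{1/2}$, and \eqref{eqL1} follows from the Cauchy--Schwarz inequality and Lemma~\ref{lemlocal}.

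Let $\theta:\C\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B_{3r}(x)$ and to $0$ outside $B_{4r}(x)$. On each kite let $\Theta\ge0$ be such that $\Theta^2$ is the mean of $\theta^2$ at the two vertices where $f$ is defined. In case (D) we have $|\dd(\theta^2\xi)-\Theta^2\dd\xi|\le2M\Theta l/r$, and in case (N) the same holds with $\dd^*,\xi^*,l^*$. Apply \eqref{eqStokes} to $\xi$ and $\xi^*$ again, now with $f$ replaced by $\theta^2f$. For $I=\sum ll^*\Theta^2Z^2$ and $\Lambda=\mu+M/r$ we obtain
\[
I\le C\Lambda\sum ll^*\Theta\,(|X|+|Y|+\mu)\le C\Lambda\bigl(rI^{1/2}+\eps\En+\mu r^2\bigr).
\]
Since $\eps\En\le C\eps\mu^2\le C\mu r^2$, it follows that $I\le C\Lambda^2r^2$. This implies \eqref{eqCacc}.
\end{proof}

The central step is to show that $\Xi=\widehat\xi+i\,\widehat{\xi^*}$ is almost holomorphic. The defect on the scale $r$ is measured by
\[
\lambda(r)=\min(\eps^2,\mu r)+\eps M/r.
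\]
The scales $2^kr\le\operatorname{diam}\Omega$ with $\mu2^kr>\eps^2$ number $\Od(\log(2+\kappa/\eps))$, and the remaining terms below form geometric series. Hence
\begin{equation}\label{eqsum}
\sum_{k\ge0,\ 2^kr\le\operatorname{diam}\Omega}\lambda(2^kr)\le C(\omega+\eps M/r).
\end{equation}

\begin{lemma}\label{lemdbar}
Let $r\ge\eps$ and $B_{3r}(x)\subset\Omega$. If $\chi\in C_c^\infty(B_r(x))$ and $|\chi|+r|\nabla\chi|\le1$, then
\[
\Bigl|\int\Xi\,\bar\partial\chi\Bigr|\le Cr\lambda(r).
\]
\end{lemma}
\begin{proof}
Let $\chi^\circ$ and $\chi^\bullet$ be the means of $\chi$ over the white and the black diagonal of a kite, and let $\|\chi\|$ be the maximum of $|\chi|+|\nabla\chi|$ on its convex hull. For every test function supported in $\{x\in\Omega:d_\Omega(x)>2\eps\}$, formulas \eqref{eqgrad} and \eqref{eqXY} give
\begin{equation}\label{eqweak}
\begin{split}
2\int\Xi\,\bar\partial\chi&=\sum ll^*n\bigl((Y+\eta)\chi^\circ-X\chi^\bullet\bigr)\\
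&=\sum ll^*n\,\eta\,\chi^\circ+\Od\Bigl(\eps\sum ll^*(Z+Z^2)\|\chi\|\Bigr).
\end{split}
\end{equation}
In our case $\|\chi\|\le C/r$, as $r$ is bounded. By Lemma~\ref{lemenergy} the remainder is $\Od(\eps M+\eps\mu r)=\Od(r\lambda(r))$.

The main term is $\Od(\mu r^2)$ by \eqref{eqeta}, and it remains to show that it is also $\Od(\eps^2r)$. Expanding the directional derivatives in \eqref{eqeta} in terms of $n$ and $\bar n=n^{-1}$, we find
\[
n\,\eta\,\chi^\circ=\sigma\sum_{j=-1,1,3}n^j(A_j\chi)(m)+\Od(\eps^2/r),
\]
where the $A_j$ are fixed polynomials in the first and second derivatives of $h$. The functions $A_j\chi$ are $C/r$-Lipschitz, so Lemma~\ref{lemcancel} finishes the proof.
\end{proof}

Fix a smooth radial probability density $\beta$ with compact support in $B_1(0)\setminus\{0\}$. Put $\beta_r(\zeta)=r^{-2}\beta(\zeta/r)$, $\Xi_r=\Xi*\beta_r$ and $\vartheta(s)=\int_{B_s(0)}\beta$. For $r\le r'$ the function
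\begin{equation}\label{eqchi}
\chi_{r,r'}(\zeta)=\frac{\vartheta(|\zeta|/r)-\vartheta(|\zeta|/r')}{\pi\zeta}
\end{equation}
belongs to $C_c^\infty(B_{r'}(0))$ and satisfies $\bar\partial\chi_{r,r'}=\beta_r-\beta_{r'}$. If $r'\le2r$, then $|\chi_{r,r'}|+r|\nabla\chi_{r,r'}|\le C/r$. Applying Lemma~\ref{lemdbar} on successive dyadic scales and using \eqref{eqsum}, we obtain for $x\in\Omega$
\begin{equation}\label{eqmean}
|\Xi_r(x)-\Xi_{r'}(x)|\le C(\omega+\eps M/r)\qquad\text{if }\eps\le r\le r'\le d_\Omega(x)/3.
\end{equation}
The next lemma allows us to pass from such averages to the values at vertices.

\begin{lemma}\label{lemosc}
For all $\gamma>0$ and $L\ge4$ there is a constant $C_{\gamma,L}$ such that, if $\eps\le1/C_{\gamma,L}$,
\[
|f(y)-f(y')|\le\gamma M+C_{\gamma,L}\eps^2\qquad\text{whenever }|y-y'|\le L\eps.
\]
If $d_\Omega(y)\ge C_{\gamma,L}\eps$, this holds for each of $\xi$ and $\xi^*$ in place of $f$.
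\end{lemma}
\begin{proof}
Let $F\in\{\xi,\xi^*\}$ be the function in question, put $x=y$ and $r_j=2^jL\eps$, and let $N$ be a large integer. If $d_\Omega(x)\ge r_{N+2}$, consider the indices $1\le j\le N$. Otherwise we may assume $F=f$, and we consider $N+3\le j\le2N+2$.

Let $S^j$ be the set of kites whose convex hull meets $B_{r_{j+1}}(x)\setminus B_{r_j}(x)$. A kite lies in at most two of these sets. By \eqref{eqCacc}, one of the $N$ indices satisfies $\En(S^j)^{1/2}\le CN^{-1/2}(M+\mu r_{2N+3})$. By \eqref{eqlengtharea} and \eqref{eqL1} there is $t\in(r_j,r_{j+1})$ to which Lemma~\ref{lemcircle} applies and for which
\[
\Sigma_F(t)\le CN^{-1/2}M+C\mu r_{2N+3}.
\]
Let $\V'$ consist of $\V_t$ and the boundary vertices of the same color in $B_{t+\eps}(x)$. There are no such boundary vertices in the first case. In both cases Lemma~\ref{lemcircle} shows that $F(\V')$ lies in an interval $J$ of length $2\Sigma_F(t)$.

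Now let $b=g''(x)/(2g'(x))$ and consider the M\"obius map $\zeta\mapsto(\zeta-x)/(1-b(\zeta-x))$. It sends the circles near $x$ to circles with the same intersection angles. Their logarithmic scale factors and rotation angles are
\[
u_b(z)=-\log\bigl(|1-b(z-x)|^2-|b|^2R(z)^2\bigr),\qquad\delta_b(v)=-2\arg(1-b(v-x)).
\]
So $(u_b,\delta_b)$ satisfies \eqref{eqCR} modulo $2\pi$ on the kites in $B_{2t}(x)$, and it does so exactly by continuity in $b$. Hence $\dd(u-u_b)$ and $\dd^*(\delta-\delta_b)$ have the same sign on each of these kites. The latter differences add up to zero around an interior white vertex, and the former around an interior black vertex. Therefore $u-u_b$ and $\delta-\delta_b$ obey the maximum and the minimum principle. By Taylor's formula they agree with $\xi$ and $\xi^*$ up to a constant and an error $\Od(t^2)$ on every connected set of kites in $B_{2t}(x)$.

Each of $y,y'$ either belongs to $\V'$ or is an interior vertex whose cell lies in $B_t(x)$. In the latter case take its connected component, in $G$ or $G^*$, among all vertices with this property. The outer neighbors of this component belong to $\V'$. Thus $F(y)$ and $F(y')$ lie within $\Od(t^2)$ of $J$. Choose $N$ so large that the resulting coefficient of $M$ is at most $\gamma$. The terms $\mu r_{2N+3}$ and $t^2$ are then at most $C_{\gamma,L}\eps^2$.
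\end{proof}

We also need a local estimate for $k=p-g$ on $V(G^*)$. Paths in $G^*$ may have arbitrarily many edges inside a disk of radius $\eps$, so we integrate along a level line of $u$, on which $\delta$ is monotone.

\begin{lemma}\label{lemlevel}
Suppose that $B_{30\eps}(x)\subset\Omega$ and that $|\xi|,|\xi^*|\le\eps$ in this disk. Let $10\eps<t<20\eps$. For every black vertex $v_1\in B_{2\eps}(x)$ there is a black vertex $v'\in\V_t$ with $k(v')-k(v_1)=\Od(\eps^2)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the value of $u$ at some neighbor of $v_1$. Call a step from $v_-$ to $v_+$ across a labelled kite \emph{admissible} if $u(z_-)\le\tau\le u(z_+)$. Then $\dd^*\delta\ge0$, with equality only if $\dd u=0$.

We claim that admissible steps lead from $v_1$ to the boundary. Suppose not, and let $v$ maximize $\delta$ among the vertices which can be reached. Around $v$ the function $u$ takes a value $\le\tau$ and a value $\ge\tau$. If it were not constant there, some admissible step from $v$ would have $\dd u>0$ and would increase $\delta$. So $u\equiv\tau$ around $v$, and all neighbors of $v$ in $G^*$ can be reached and are maximizers too. As $G^*$ is connected, this is a contradiction.

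Follow an admissible path $v_1,v_2,\dots$ to the boundary and stop at the first vertex $v_N$ whose cell is not contained in $B_t(x)$. Then $v_N\in\V_t$. Along the way $u=h(x)+\Od(\eps)$ and $\delta=h^*(x)+\Od(\eps)$. For each step Lemma~\ref{lemphi} gives
\[
\dd^*\delta\ge l^*\phi\Bigl(\frac{\dd u}{2\eps}\Bigr)\ge\frac{l^*\dd u}{4\eps}\ge\frac{l^*|u(z_-)-\tau|}{4\eps}.
\]
With \eqref{eqp} for the two edges at $z_-$ this yields
\[
\dd^*p=e^{u(z_-)+i\delta(v_-)}(v_+-v_-)+\Od(\eps\,\dd^*\delta)=e^{\tau+i\delta(v_-)}(v_+-v_-)+\Od(\eps\,\dd^*\delta).
\]
The nonnegative numbers $\dd^*\delta$ add up to $\Od(\eps)$, and $v_j-v_1=\Od(\eps)$. Summation by parts gives
\[
p(v_N)-p(v_1)=e^{\tau+i\delta(v_N)}(v_N-v_1)+\Od(\eps^2)=g(v_N)-g(v_1)+\Od(\eps^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoMain}]
Existence and uniqueness were shown in Lemma~\ref{lemexist}.

\emph{Step 1: $M=\Od(\omega)$.} Let $L\ge4$ and $\gamma>0$, to be chosen below, and put $r=L\eps$ and $\Gamma=\gamma M+C_{\gamma,25L}\eps^2$. Every point of $\partial\Omega$ is within distance $\eps$ of a boundary vertex of either color. So Lemma~\ref{lemosc} gives $|f|\le\Gamma$ at all vertices with $d_\Omega\le20r$.

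Let $x$ be any other vertex where $f$ is defined and put $r'=d_\Omega(x)/10$. By Lemma~\ref{lemosc} and \eqref{eqmean},
\[
|f(x)-(\widehat f*\beta_{r'})(x)|\le\Gamma+C(\omega+M/L).
\]
With the functions $\psi_j$ and $\nu$ of Lemma~\ref{lemGreen} we have
\[
(\widehat f*\beta_{r'})(x)=-\sum_j\int\widehat f\,\Delta\psi_j-\int\widehat f\,\nu.
\]
The last integral is at most $C\Gamma$ in modulus. The $j$-th integral in the sum is the real or the imaginary part of $4\int\Xi\,\bar\partial(\partial\psi_j)$, so Lemma~\ref{lemdbar} bounds it by $CN_j\lambda(r_j)$. By Lemma~\ref{lemGreen}~(ii) and \eqref{eqsum} these bounds add up to at most $C(\omega+M/L)$. Altogether
\[
M\le C_0\bigl(\omega+M/L+\gamma M+C_{\gamma,25L}\eps^2\bigr),
\]
where $C_0\ge1$ does not depend on $L$ and $\gamma$. Choosing $L=1/\gamma=4C_0$ proves (D) and (N).

\emph{Step 2: the conjugate function.} From now on constants may depend on $K$ and $\rho$. Let $K'$ and $K''$ be the open $\rho/2$- and $\rho/4$-neighborhoods of $K$. Within either set, any two points are joined by a path of bounded length. Let $r=\rho/6$. On $K'$, Lemma~\ref{lemdbar} applied to translates of $\beta_r$ gives
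\[
\nabla\Re\Xi_r+i\,\nabla\Im\Xi_r=2\bar\partial\,\Xi_r=\Od(\omega).
\]
One of the two gradients is $\Od(M)=\Od(\omega)$, hence so is the other. Thus $\Xi_r$ is constant on $K'$ up to $\Od(\omega)$. By \eqref{eqmean} the same is true of $\Xi_\eps$, and by Lemma~\ref{lemosc} of $\xi$ and $\xi^*$. With the normalization we get $\xi,\xi^*=\Od(\omega)$ on $K'$.

\emph{Step 3: the vertices.} On a kite in $K'$ put $H(\zeta)=e^{h(z_-)+ih^*(\zeta)}(\zeta-z_-)$. Its derivative at $o$ in the direction $in$ is
\[
in\,e^{h(z_-)+ih^*(o)}\bigl(1-s_-\partial_nh(o)\bigr)=in\,g'(o)+\Od(\eps^2),
\]
so $\dd^*H=\dd^*g+\Od(\eps^2l^*)$ by the midpoint rule. By \eqref{eqp} we have $\dd^*p=e^{\xi(z_-)}\dd^*(e^{i\xi^*}H)$. Since $H=\Od(\eps)$, Step~2 implies
\[
|\dd^*k|\le C\bigl(\omega l^*+\eps|\dd^*\xi^*|\bigr).
\]
For $x\in K''$, Lemma~\ref{lemenergy} now gives $\sum_{S_{20\eps}(x)}l|\dd^*k|\le C\omega\eps^2$.

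This has two consequences. First, by \eqref{eqgrad} the function $\widehat k*\beta_\eps$ has derivatives $\Od(\omega)$ on $K''$, so it is constant there up to $\Od(\omega)$. Second, by \eqref{eqlengtharea} and Lemma~\ref{lemcircle} there is $t\in(10\eps,20\eps)$ such that $k$ varies by $\Od(\omega\eps)$ on $\V_t$. By Lemma~\ref{lemlevel}, $k$ then varies by $\Od(\omega)$ on $B_{2\eps}(x)$. Hence $k=\widehat k*\beta_\eps+\Od(\omega)$ at the black vertices in $K''$, and $k(v_0)=0$ gives $k=\Od(\omega)$ there. Finally, for a white vertex $z\in K$ with a neighbor $v$, \eqref{eqp} shows that $p(v)-p(z)=g(v)-g(z)+\Od(\eps^2)$.
\end{proof}

\section{Optimality of the estimates}\label{secOpt}

Both orders are attained for $g=\exp$ on partially refined square grids.

Let $a>0$ and let $\mathcal T$ be a union of closed squares of the grid $a\Z^2$. Take the circumcircles of all other squares, and all circles which have a side of a square of $\mathcal T$ as a diameter. The radii are $\eps=a/\sqrt2$ and $a/2$. The black vertices are the grid points and the centers of the squares of $\mathcal T$. The plane is tiled by three types of kites:
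\begin{enumerate}[(1)]
\item for each grid edge not contained in $\mathcal T$, the square with this edge as a diagonal;
\item the four quarters of each square of $\mathcal T$;
\item for each grid edge in $\partial\mathcal T$, the triangle spanned by this edge and the center $z_-$ of the adjacent square outside $\mathcal T$, with the midpoint $z_+$ of the edge as fourth vertex.
\end{enumerate}
Let $\mathscr C$ be a finite part of this pattern with $B_1(0)\subset\Omega\subset B_2(0)$. Note that $h(\zeta)=\Re\zeta$ and $h^*(\zeta)=\Im\zeta$.

\begin{example}
For $\mathcal T=\emptyset$ the pattern is isoradial and $\Phi'(t)=1/\cosh t$. Problem (D) is solved by $u=h$ and $\delta(v)=a^{-1}\Phi(a)\Im v+\text{const}$. Since $a^{-1}\Phi(a)=1-a^2/6+\Od(a^4)$, the order $\eps^2$ in \eqref{eqMain} cannot be improved for isoradial patterns.
\end{example}

\begin{theorem}\label{theoSharp}
Let $\mathcal T$ consist of the squares contained in the sector $0\le\arg\zeta\le\pi/4$, and let $K=\overline{B_{1/2}(0)}$. There is $c>0$ such that for small $\eps$, and for both problems (D) and (N), each of $u-\log|g'|$ and $\delta-\arg g'$ has oscillation at least $c\,\eps^2\log(1/\eps)$ on $K$. For suitable $z_0,v_0\in K$ also $|p-g|\ge c\,\eps^2\log(1/\eps)$ at some vertex in $K$.
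\end{theorem}
\begin{proof}
On kites of types (1) and (2) we have $\sigma=0$ and $\eta=\Od(a^2)$. There are $\Od(1/a)$ kites of type (3). For them $n\in\{\pm1,\pm i\}$ is the inner normal of $\mathcal T$, $l^*=a$, $l=a/2$ and $\sigma=-a/2$. So \eqref{eqeta} gives
\[
ll^*n\,\eta=\frac{a^3}8\,\Re n+\Od(a^4).
\]
In particular $\En=\Od(a^3)$ by Lemma~\ref{lemenergy}.

We apply \eqref{eqweak} to the function $\chi=\chi_{r,1/4}$ of \eqref{eqchi} with $r=\sqrt a$. It satisfies $|\chi|\le C(r+|\zeta|)^{-1}$ and $|\nabla\chi|\le C(r+|\zeta|)^{-2}$. By the Cauchy--Schwarz inequality the remainder in \eqref{eqweak} is at most $Ca(\En^{1/2}r^{-1}+\En r^{-2})=\Od(a^2)$. The terms $\Od(a^2)$ in $\eta$ contribute $\Od(a^2)$ as well. On the kites of type (3), replacing $\chi^\circ$ by $\chi^\bullet$ costs $\Od(a^3/r)$ in total. Writing $\partial_1$ for the horizontal derivative, we get
\[
2\bigl(\Xi_r(0)-\Xi_{1/4}(0)\bigr)=\frac{a^2}8\int_{\partial\mathcal T}\chi\,\Re n\,ds+\Od(a^2)=-\frac{a^2}8\int_{\mathcal T}\partial_1\chi+\Od(a^2).
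\]
Replacing $\mathcal T$ by the sector changes the last integral by $\Od(a/r)$, and $B_r(0)$ contributes $\Od(1)$ to it. For $r\le|\zeta|\le1/4$ we have $-\partial_1\chi=1/(\pi\zeta^2)+\Od(1)$. Since $\int_0^{\pi/4}e^{-2is}ds=(1-i)/2$, we conclude that
\[
\Xi_r(0)-\Xi_{1/4}(0)=\frac{1-i}{64\pi}\,a^2\log\frac1a+\Od(a^2).
\]
The real and the imaginary part give the two claims on the oscillation.

In case (D), normalize once at a vertex of $K$ where $\xi^*$ is largest and once where it is smallest. The two patterns differ by a Euclidean motion whose angle is of exact order $\eps^2\log(1/\eps)$. So at least one of them differs from $g$ by this order at a vertex in $K$. In case (N) the same argument applies to $\xi$ and the scale factor.
\end{proof}

\appendix
\section{Appendix: A decomposition of Green potentials}\label{secGreen}

The following lemma was used in Step~1 of the proof of Theorem~\ref{theoMain}. It requires no regularity of $\partial\Omega$, and its constants depend only on the fixed density $\beta$.

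\begin{lemma}\label{lemGreen}
Let $\Omega$ be a Jordan domain, $r>0$ and $x\in\Omega$ with $d_\Omega(x)\ge20r$, and put $r'=d_\Omega(x)/10$. There are finitely many real functions $\psi_j\in C_c^\infty(B_{r_j}(x_j))$, where $x_j\in\Omega$ and $r_j=d_\Omega(x_j)/10\ge r$, and numbers $N_j$ such that
\begin{enumerate}[(i)]
\item $r_j|\nabla\psi_j|+r_j^2|\nabla^2\psi_j|\le N_j$;
\item $\sum_{j:\,s\le r_j<2s}N_j\le C$ for every $s>0$;
\item $-\sum_j\Delta\psi_j=\beta_{r'}(\cdot-x)+\nu$, where $\nu$ is supported in $\{\zeta\in\Omega:9r\le d_\Omega(\zeta)\le11r\}$ and $\int|\nu|\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\ge0$ solve $-\Delta U=\beta_{r'}(\cdot-x)$ in $\Omega$ with zero boundary values. We first show that
\begin{equation}\label{eqocc}
\int_{\Omega\cap\{d_\Omega\le s\}}U\le Cs^2\qquad\text{for all }s>0.
\end{equation}
Twice this integral is the expected time which a Brownian motion with initial density $\beta_{r'}(\cdot-x)$ spends in $\{d_\Omega\le s\}$ before leaving $\Omega$. Started at a point $\zeta$, Brownian motion closes a loop around $\overline{B_s(\zeta)}$ within time $s^2$ with an absolute probability $c>0$. If $d_\Omega(\zeta)\le s$, such a loop meets the connected unbounded set $\C\setminus\Omega$. By the strong Markov property the expected time is at most $s^2/c$.

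Take a Whitney partition of unity $\{\theta_j\}$ on $\Omega$ with the following properties: $\theta_j$ is supported in $B_j=B_{r_j}(x_j)$ with $r_j=d_\Omega(x_j)/10$, we have $|\nabla^k\theta_j|\le Cr_j^{-k}$ for $k\le2$, and the doubled disks $2B_j$ have bounded overlap. Put $\psi_j=\theta_jU$ for those $j$ with $r_j\ge r$.

If $2B_j$ does not meet $B_{r'}(x)$, then $U$ is harmonic on $2B_j$, and (i) holds with $N_j=Cr_j^{-2}\int_{2B_j}U$. The number of the other indices is bounded, and for them $r_j$ is comparable to $r'$. Interior estimates for the Poisson equation give (i) for these indices after adding a constant to $N_j$. Now (ii) follows from \eqref{eqocc}.

On $B_j$ we have $9r_j<d_\Omega<11r_j$. Hence $\sum_j\psi_j$ equals $U$ where $d_\Omega\ge11r$, and in particular on $B_{r'}(x)$, and it vanishes where $d_\Omega\le9r$. Only indices with $r_j<2r$ contribute in between, so (iii) follows from (i) and (ii).
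\end{proof}

\small
\begin{thebibliography}{GJN20}

\bibitem[BG24]{BG24}
A.~Bou-Rabee and E.~Gwynne, \emph{Random walk on sphere packings and Delaunay triangulations in arbitrary dimension}, preprint, 2024.

\bibitem[BS04]{BS04}
A.~I. Bobenko and B.~A. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. \textbf{356} (2004), 659--689.

\bibitem[B\"uc08]{Bu08}
U.~B\"ucking, \emph{Approximation of conformal mappings by circle patterns}, arXiv:0806.3833.

\bibitem[B\"uc16]{Bu16}
U.~B\"ucking, \emph{On rigidity and convergence of circle patterns}, arXiv:1605.01176.

\bibitem[CS11]{CS11}
D.~Chelkak and S.~Smirnov, \emph{Discrete complex analysis on isoradial graphs}, Adv. Math. \textbf{228} (2011), 1590--1630.

\bibitem[DN16]{DN16}
J.~Droniou and N.~Nataraj, \emph{Improved $L^2$ estimate for gradient schemes and super-convergence of the TPFA finite volume scheme}, arXiv:1602.07359.

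\bibitem[GJN20]{GJN20}
O.~Gurel-Gurevich, D.~C. Jerison, and A.~Nachmias, \emph{The Dirichlet problem for orthodiagonal maps}, Adv. Math. \textbf{374} (2020), 107379.

\bibitem[Hav84]{Ha84}
R.~Haverkamp, \emph{Eine Aussage zur $L_\infty$-Stabilit\"at und zur genauen Konvergenzordnung der $H^1_0$-Projektionen}, Numer. Math. \textbf{44} (1984), 393--405.

\bibitem[HS96]{HS96}
Z.-X. He and O.~Schramm, \emph{On the convergence of circle packings to the Riemann map}, Invent. Math. \textbf{125} (1996), 285--305.

\bibitem[Omn11]{Om11}
P.~Omnes, \emph{On the second-order convergence of a function reconstructed from finite volume approximations of the Laplace equation on Delaunay-Voronoi meshes}, ESAIM Math. Model. Numer. Anal. \textbf{45} (2011), 627--650.

\bibitem[Pec25]{Pe25}
D.~Pechersky, \emph{A polynomial rate of convergence for the Dirichlet problem on orthodiagonal maps}, arXiv:2503.20284.

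\bibitem[RS87]{RS87}
B.~Rodin and D.~Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Diff. Geom. \textbf{26} (1987), 349--360.

\bibitem[Sch97]{Sch97}
O.~Schramm, \emph{Circle patterns with the combinatorics of the square grid}, Duke Math. J. \textbf{86} (1997), 347--389.

\bibitem[Sco76]{Sc76}
R.~Scott, \emph{Optimal $L^\infty$ estimates for the finite element method on irregular meshes}, Math. Comp. \textbf{30} (1976), 681--697.

\end{thebibliography}

\end{document}
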